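\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}
\newcommand{\ffs}[1]{{\mathbb F}_{#1}^\star}

\begin{document}

\title{Lines of slope $x^q$ and a problem of Fischer and Matou\v{s}ek}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulter, Matthews and Timmons used planar polynomials to construct, for every odd prime power $q$, a 3-partite graph with parts of size $q^6$, no 4-cycle between any two parts, and at least $q^6(q^3-1)(q+1)$ triangles. We give a short proof of their theorem that needs no planar polynomials and works for even $q$ as well. Each point $(x,y)$ of the affine plane over $\ff{q^3}$ is joined to the points of the line through it with slope $x^q$. There are no 4-cycles between parts because two lines meet at most once, and a one-line polynomial identity counts the triangles.
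\end{abstract}

\section{Introduction}

A family of functions from $\{1,\dots,n\}$ to $\{1,\dots,k\}$ has \emph{Natarajan dimension at most one} if one cannot find two coordinates, and two values for each of them, such that all four combinations of these values occur in the family. Fischer and Matou\v{s}ek \cite{fm} studied how large such a family can be. When $n=3$, each function can be drawn as a triangle in a 3-partite graph, and the forbidden pattern becomes a 4-cycle between two of the parts. This led them to the following question.

\begin{problem}\label{problem}
Find the largest number $\triangle(k)$ of triangles in a 3-partite graph whose parts have size $k$ and in which every two parts induce a graph with no 4-cycle.
\end{problem}

They also gave the first estimates.

\begin{proposition}[Fischer, Matou\v{s}ek \cite{fm}]\label{fm prop}
As $k\to\infty$,
\[
(1-o(1))k^{3/2}\le \triangle(k)\le k^{7/4}+O(k^{3/2}).
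\]
\end{proposition}

Coulter, Matthews and Timmons \cite{cmt} raised the lower exponent to $5/3$ by proving that $\triangle(q^6)\ge q^6(q^3-1)(q+1)$ for every odd prime power $q$. Recently Fang and Xu \cite{fx} proved that $\triangle(q^{10})\ge q^{17}+q^{15}$, also for odd $q$, which raises the exponent to $17/10$. We do not improve on that exponent. Our purpose is to give a simpler proof of the theorem of \cite{cmt}, which we obtain in a slightly stronger form.

\begin{theorem}\label{main thm}
For every prime power $q$,
\[
\triangle(q^6)\ge q^6(q^3-1)(q+1)+q^6.
\]
\end{theorem}

Taking $q$ to be the largest prime with $q^6\le k$ and adding isolated vertices, we recover $\triangle(k)\ge(1-o(1))k^{5/3}$ from the prime number theorem.

Both earlier constructions avoid 4-cycles by means of \emph{planar polynomials}, that is, polynomials $f$ for which $x\mapsto f(x+a)-f(x)$ permutes the field whenever $a\neq0$. These exist only in odd characteristic. The proof in \cite{cmt} uses the planarity of $X^{q+1}$ over $\ff{q^3}$, a splitting theorem for a one-parameter family of polynomials, and a counting argument to find an admissible parameter. The proof in \cite{fx} establishes the planarity of $X^{q^2+1}$ over $\ff{q^5}$, splits $X^{q^2+1}-X^q-1$ using a five-periodic recurrence of Lyness, and builds three planar polynomials from one of its roots.

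From \cite{cmt} we keep the vertex set and the idea of reducing the triangle count to the roots of a polynomial of degree $q+1$. As in \cite{fx}, our polynomial is a fixed trinomial. What is new is the rule for the edges. It makes each neighborhood a straight line, so planarity is not needed. It is also the same for all three pairs of parts, and it has no parameter to choose. The only algebraic input is the following fact.

\begin{theorem}\label{polynomial theorem}
For every prime power $q$, the polynomial $X^{q+1}+X+1$ has $q+1$ distinct roots in $\ff{q^3}$.
\end{theorem}

This fact is known. M\'esz\'aros, R\'onyai and Szab\'o \cite[Corollary 1.2]{mrs} show, more precisely, that the roots form a Singer difference set. We prove it directly in Section 2, so that nothing below depends on a cited result. Section 3 gives the graph and the proof of Theorem \ref{main thm}.

\section{Proof of Theorem \ref{polynomial theorem}}

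\begin{proof}
Put $p(X)=X^{q+1}+X+1$. Taking $q$-th powers is additive in $\ff{q^3}[X]$, so
\[
X\,p(X)^q-p(X)=X(X^{q^2+q}+X^q+1)-(X^{q+1}+X+1)=X^{q^2+q+1}-1.
\]
Since $q^2+q+1$ divides $q^3-1$, it follows that $p(X)$ divides
\[
X^{q^3-1}-1=\prod_{t\in\ffs{q^3}}(X-t),
\]
where $\ffs{q^3}=\ff{q^3}\setminus\{0\}$. Hence $p(X)$ is a product of $q+1$ distinct linear factors over $\ff{q^3}$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

\textbf{The Construction}: For each point $(x,y)$ of the plane $\ff{q^3}\times\ff{q^3}$, let
\[
\ell(x,y)=\{(x+z,\;y+x^qz): z\in\ff{q^3}\}
\]
be the line through $(x,y)$ with slope $x^q$. The graph $G_q$ has as its parts three copies $A$, $B$, $C$ of this plane, and a subscript indicates the copy in which a point lies. For all points $P,Q$ with $Q\in\ell(P)$, join
\[
P_A \text{ to } Q_B,\qquad P_B \text{ to } Q_C,\qquad P_C \text{ to } Q_A.
\]

\bigskip

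Each part has $q^6$ vertices, so Theorem \ref{main thm} follows from the next statement.

\begin{theorem}\label{graph thm}
No two parts of $G_q$ induce a graph containing a 4-cycle, and $G_q$ has exactly $q^6(q^3-1)(q+1)+q^6$ triangles.
\end{theorem}

\begin{proof}
The line $\ell(x,y)$ determines the point $(x,y)$: its slope $x^q$ determines $x$, and it has only one point with first coordinate $x$. Two distinct lines share at most one point, so two vertices of $A$ have at most one common neighbor in $B$. Thus there is no 4-cycle between $A$ and $B$, and by cyclic symmetry there is none between any two parts.

Now fix a vertex $(x,y)_A$. The paths from it through $B$ to $C$ correspond bijectively to the pairs $(u,v)\in\ff{q^3}\times\ff{q^3}$, the path for $(u,v)$ being
\[
(x,y)_A,\qquad (x+u,\;y+x^qu)_B,\qquad (x+u+v,\;y+x^qu+(x+u)^qv)_C.
\]
The last vertex has exactly one neighbor in $A$ with first coordinate $x$, obtained by taking $z=-(u+v)$. The second coordinate of that neighbor is
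\begin{align*}
y+x^qu+(x+u)^qv-(x+u+v)^q(u+v)
&=y+u^qv-(u^q+v^q)(u+v)\\
&=y-(u^{q+1}+uv^q+v^{q+1}).
\end{align*}
So the path closes to a triangle if and only if
\begin{equation}\label{closing}
u^{q+1}+uv^q+v^{q+1}=0.
\end{equation}
If $v=0$, the only solution is $u=0$. For each of the $q^3-1$ nonzero values of $v$, equation (\ref{closing}) says that $u/v$ is a root of $X^{q+1}+X+1$, so it has $q+1$ solutions $u$ by Theorem \ref{polynomial theorem}. Each of the $q^6$ vertices of $A$ therefore lies in $(q^3-1)(q+1)+1$ triangles. Every triangle has exactly one vertex in $A$, and the count follows.
\end{proof}

\bigskip

We close with two remarks. First, the proof uses the slope map $x\mapsto x^q$ in two ways: injectivity excludes the 4-cycles, and additivity makes $x$ cancel from the closing condition. The slope $x$ has both properties too, but it turns (\ref{closing}) into $u^2+uv+v^2=0$ and gives fewer than $2k^{3/2}$ triangles, where $k=q^6$. The gain comes from replacing this quadratic by a form of degree $q+1$ that splits into distinct linear factors.

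Second, our edge rule reads $y'-y=x^q(x'-x)$. Adjacency rules of this general kind have a long history. For instance, Kodess and Lazebnik \cite{kl} study digraphs defined by equations $y+y'=f(x,x')$.

\end{document}
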